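\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbf E}\def\P{\mathbf P}\def\1{\mathbf 1}
\def\U{\mathcal U}\def\D{\mathcal D}\def\V{\mathcal V}
\def\eps{\varepsilon}\def\hk{\mathsf p}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title[Stable branching for superprocesses in random environments]{Stable branching and critical survival for superprocesses in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a super-Brownian motion on $\R^d$, $d\ge3$, in a Gaussian environment that is white in time and has spatial covariance $\kappa(1+|x-y|^2)^{-\alpha/2}$, $\alpha>2$. It is known that $X$ persists exactly when $\kappa\le\kappa_c$. We find the large-scale limit of $X$ in this whole phase. Although $X$ is continuous and has moments of all orders, the limit is a super-Brownian motion with $(1+\gamma)$-stable branching. The index $\gamma$ equals $1$ up to the second moment threshold. It then decreases continuously, and at $\kappa_c$ it reaches $2/d$, the value at which stable branching ceases to be persistent. We also prove Kolmogorov and Yaglom theorems throughout the phase. At $\kappa=\kappa_c$, a finite population survives until time $t$ with probability of order $t^{-d/2}(\log t)^d$.
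\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. The first is to identify the large-scale limit of super-Brownian motion in a random environment (SBMRE), at every strength of the environment for which it persists. The second is to determine how fast a finite population dies out, in particular at the threshold between persistence and local extinction.

We start with the model. Fix $d\ge3$ and $\alpha>2$, and put $g(x):=(1+|x|^2)^{-\alpha/2}$. For $\kappa>0$, let $W$ be a centered Gaussian field with
\[
\E[W(s,x)W(t,y)]=\kappa\,g(x-y)(s\wedge t).
\]
Mytnik \cite{My} obtained SBMRE as a limit of branching Brownian motions with randomly perturbed offspring means. It is the continuous strong Markov process $X$, with values in the finite measures on $\R^d$, such that for $f\in C_b^2$
\begin{equation}\label{MP}\tag{\bf MP}
\begin{gathered}
\<f,X_t\>-\frac12\int_0^t\<\Delta f,X_s\>\,ds\quad\text{is a martingale with bracket}\\
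\int_0^t\Big(\<f^2,X_s\>+\kappa\iint g(x-y)f(x)f(y)X_s(dx)X_s(dy)\Big)ds .
\end{gathered}
\end{equation}
By \cite[Theorem 2.15]{MX} (see also \cite[Section 3.1]{HXX}), for bounded Borel $f\ge0$,
\begin{equation}\label{dual}
\E_\mu e^{-\<f,X_t\>}=\E e^{-\<u_t,\mu\>},\qquad
\partial_tu=\tfrac12\Delta u-\tfrac12u^2+u\,\partial_tW,\quad u_0=f.
\end{equation}
Removing the quadratic term gives the parabolic Anderson model (PAM)
\begin{equation}\label{PAM}
\partial_tv=\tfrac12\Delta v+v\,\partial_tW .
\end{equation}
For $v_0=\delta_0$, the total mass $M_t$ of $v_t$ is a martingale, the partition function of a directed polymer.

Mytnik and Xiong \cite{MX} conjectured that, for small $\kappa$, the process started from Lebesgue measure \emph{persists}: it converges in law to a random measure whose mean is Lebesgue measure. Chen, Ren and Zhao \cite{CRZ} proved this. They also proved local extinction for large $\kappa$ and asked whether a single threshold separates the two behaviors. Hong, Xiong and Xu answered this question as follows.

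\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{HXX}}]\label{T:HXX}
Let $1/\kappa_2$ be the spectral radius of $f\mapsto(-\Delta)^{-1}(gf)$ on $C_0(\R^d)$. Then $M$ is bounded in $L^2$ if and only if $\kappa<\kappa_2$. There is $\kappa_c\in(\kappa_2,\infty)$ such that $M$ is uniformly integrable if and only if $\kappa\le\kappa_c$. SBMRE persists for $\kappa\le\kappa_c$ and becomes locally extinct for $\kappa>\kappa_c$.
\end{theorem}

This theorem does not describe the population inside the persistent phase, nor what changes as $\kappa$ approaches $\kappa_c$. The limit theorems of \cite{FHX} concern occupation times for small $\kappa$. Critical branching random walks in a space-time environment were studied in \cite{BGK}. Nakashima \cite{Na} found their scaling limit in dimension one, for an environment whose strength tends to zero. Here the environment is fixed.

\subsection{Main results}
For $\kappa\le\kappa_c$ define
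\[
p=p(\kappa):=\sup\{r:\ \E M_\infty^r<\infty\},\qquad \gamma=\gamma(\kappa):=(p\wedge2)-1 .
\]
We shall see that $\gamma>0$. Let $\mathbb X$ be the super-Brownian motion with $(1+\gamma)$-stable branching, that is,
\[
\E_\mu e^{-\<f,\mathbb X_t\>}=e^{-\<V_tf,\mu\>},\qquad
\partial_tV_tf=\tfrac12\Delta V_tf-(V_tf)^{1+\gamma},\quad V_0f=f.
\]
We write $\|\mu\|$ for the total mass of $\mu$.

\begin{theorem}\label{T:1}
Let $0<\kappa\le\kappa_c$. There is a slowly varying function $\ell$ such that the following hold with $\eps_T:=(T\ell(T))^{-1/\gamma}$.
\begin{enumerate}[\rm(i)]
\item Put $X^T_t(A):=\eps_TX_{tT}(\sqrt T A)$, where the deterministic initial measure may depend on $T$. If $X_0^T$ converges weakly to a finite measure $\mu$ without atoms, then $X^T$ converges in finite-dimensional distributions to $\mathbb X$ started from $\mu$.
\item For every fixed finite measure $\mu\ne0$ and $\theta>0$, as $t\to\infty$,
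\[
\P_\mu(X_t\ne0)\sim\|\mu\|\gamma^{-1/\gamma}\eps_t,\qquad
\E_\mu\Big[e^{-\theta\gamma^{-1/\gamma}\eps_t\|X_t\|}\Bigm|X_t\ne0\Big]\to1-(1+\theta^{-\gamma})^{-1/\gamma}.
\]
\end{enumerate}
\end{theorem}

The second theorem describes the index and the norming.

\begin{theorem}\label{T:2}
We have $\gamma=1$ on $(0,\kappa_2]$. On $[\kappa_2,\kappa_c]$ the function $\gamma$ is continuous and strictly decreasing, and $\gamma(\kappa_c)=2/d$. There are constants $C_\kappa\in(0,\infty)$ such that, for every finite $\mu\neq0$, as $t\to\infty$,
\[
\frac{\P_\mu(X_t\ne0)}{\|\mu\|}\quad
\begin{cases}
\ \sim 2/(t\,\E M_\infty^2), &\kappa<\kappa_2,\\
\ \sim C_\kappa/(t\log t), &\kappa=\kappa_2,\\
\ \sim C_\kappa\,t^{-1/\gamma}, &\kappa_2<\kappa<\kappa_c,\\
\ \asymp t^{-d/2}(\log t)^d, &\kappa=\kappa_c .
\end{cases}
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Brownian systems with $(1+\gamma)$-stable branching persist if and only if $d\gamma>2$; see \cite{Da,GW}. The two theorems thus explain the transition in Theorem \ref{T:HXX}: the environment lowers the effective branching index, and $\kappa_c$ is the point where $d$ becomes the critical dimension. At $\kappa_c$ the limit $\mathbb X$ does not persist, although $X$ does. The two facts are compatible because the effective branching rate $\ell(t)\asymp(\log t)^{-2}$ is integrable against $dt/t$.
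\item For $\gamma<1$, the conditional limit in Theorem \ref{T:1}(ii) is the one found by Slack \cite{Sl} for Galton--Watson processes of infinite variance. In this range $\mathbb X$ has jumps and $X^T$ has none, so (i) cannot hold in the Skorokhod $J_1$ topology.
\item In physics, \eqref{dual} is called the multiplicative noise equation, and its weak coupling phase is described by mean-field exponents \cite{GM}. Our proofs show that the mean of the solution with constant initial value has the mean-field decay exponent $1$ only for $\kappa\le\kappa_2$.
\item At $\kappa_c$ we obtain matching bounds. We do not prove that $\ell(t)(\log t)^2$ converges.
\end{enumerate}
\end{remark}

\subsection{Strategy of the proofs}
A large cluster of $X$ evolves for a while like a solution of \eqref{PAM}. It occasionally gains a large factor in a short time, and these gains become the jumps of $\mathbb X$. We show that the final mass of PAM has an exact power tail, with a constant $h(\mu)$ depending on the initial measure. The function $h$ is harmonic for PAM. Hence $\E h(X_t)$ grows only through branching, and its average rate of growth is $\ell(t)$. A correlation inequality shows that the averaged solution map of \eqref{dual} is almost a semigroup, and Theorem \ref{T:1} follows.

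At $\kappa_c$ we follow $\ell(t)$ together with the value $H(t)$ of $h$ at the heat kernel of time $t$. We prove integrated forms, up to constants, of the system
\[
\frac{d\ell}{d\log t}\approx-\ell H,\qquad\frac{dH}{d\log t}\approx-\ell ,
\]
which has the form of Kosterlitz's equations \cite{Ko}. They force $\ell(t)\asymp(\log t)^{-2}$.

Several ideas come from lattice polymers. In that setting Junk \cite{J1,J2} introduced $p$, proved $p\ge1+2/d$, and proved right continuity where $p>1+2/d$. Junk and Lacoin \cite{JL1,JL2} proved that $p=1+2/d$ at criticality and determined the tail up to constants. Proposition \ref{P:tail} adapts their sub- and supermultiplicativity argument, and the recursion in Proposition \ref{P:late} is close in spirit to that of \cite{JL3}. Proposition \ref{P:exact} is an analogue of Kesten's theorem \cite{Ke}. Quadratic functionals are used to detect localization in \cite{JL1,HXX}.

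Section \ref{S:tech} collects basic estimates, and Section \ref{S:tail} studies the tail of PAM. Theorems \ref{T:1} and \ref{T:2} are proved in Sections \ref{S:limit} and \ref{S:rate}. Two Gaussian lemmas are proved in the appendices. We use the following notation.
\begin{itemize}
\item $\hk_t$ and $P_t$ are the heat kernel and the semigroup of $\frac12\Delta$, and $\phi(x):=e^{-x}-1+x$.
\item Functions are identified with measures, $\|\cdot\|$ is the total variation norm, $\|\cdot\|_r$ is the $L^r$ norm, and $\bar\mu:=\mu/\|\mu\|$.
\item $Q_z:=z+[0,1)^d$ for $z\in\mathbb Z^d$, $Q:=Q_0$, and $I(\mu):=\sum_z\mu(Q_z)^2$.
\item $k[\mu]:=\iint k(x-y)\mu(dx)\mu(dy)$.
\item $M_t:=\|v_t\|$ and $Y_t:=\|X_t\|$. The hitting time of $A$ by the total mass of the process under consideration is $\tau_A$. Unless indicated, the initial measure is $\delta_0$.
\item $c,C$ and $\eta$ are positive constants that may change from line to line.
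\end{itemize}

\section{Some technical results}\label{S:tech}

\subsection{The linear flow}
For $s<t$ let
\[
Z_{s,t}(y,x):=\hk_{t-s}(x-y)\,E\exp\Big(\int_s^tW(dr,B_r)-\frac{\kappa(t-s)}2\Big),
\]
where $E$ averages over a Brownian bridge $B$ from $(s,y)$ to $(t,x)$. Put $Z_{s,t}\mu:=\int Z_{s,t}(y,\cdot)\mu(dy)$ and $Z_t:=Z_{0,t}$. Then $v_t=Z_t\mu$ solves \eqref{PAM}, and $M$ is a continuous martingale with $d\<M\>_t=\kappa g[v_t]dt$. The kernels compose and are independent over disjoint time intervals. Their law is invariant under translations and, by time reversal, under the exchange of $x$ and $y$. Also
\begin{equation}\label{mom}
\E[Z_t\mu(x_1)\cdots Z_t\mu(x_n)]\le e^{n(n-1)\kappa t/2}P_t\mu(x_1)\cdots P_t\mu(x_n).
\end{equation}

For $\kappa\le\kappa_c$ let $\xi(y):=\lim_t\|Z_t\delta_y\|$, so that $M_\infty=\<\xi,\mu\>$. When $\xi$ serves as an initial value or is integrated against $X$, we mean a copy independent of everything else. By time reversal, $Z_t\xi$ has the law of $\xi$, and
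\[
\omega(L):=\E|M_\infty-M_L|=\E|Z_L\xi(0)-Z_L1(0)|\to0\qquad(L\to\infty).
\]
For bounded $k\ge0$, $R\ge1$ and $\|\mu\|=1$ we have
\begin{equation}\label{kI}
k[\mu]\le\sup_{|x|>R}k(x)+CR^d\|k\|_\infty I(\mu).
\end{equation}
The variance of $M_L$ under $\P_\mu$ is $k_L[\mu]$ for some $k_L\in C_0(\R^d)$. So by Doob's inequality, uniformly over probability measures $\mu$,
\begin{equation}\label{LLN}
\P_\mu(\tau_2<\infty)\le\E_\mu|M_\infty-1|\le\inf_L\big(\omega(L)+k_L[\mu]^{1/2}\big)\to0\quad\text{as }I(\mu)\to0 .
\end{equation}

Let $\mathcal A_\eta$ be the set of probability measures that give mass at least $1-\eta$ to some closed ball of radius $\eta$. The next lemma is proved in Appendix \ref{A:local}.

\begin{lemma}\label{L:local}
The following hold uniformly over probability measures $\mu$, and locally uniformly in $\kappa>0$.
\begin{enumerate}[\rm(a)]
\item $Z_1\mu\le\sum_zS_z\1_{Q_z}$, where $S:=\sum_zS_z$ has bounded moments of every order. Also $\E\|Z_1\delta_y-Z_1\delta_0\|\to0$ as $y\to0$.
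\item For every $K$ there is $c>0$ with $\P(Z_1\mu\ge K\mu(Q)\1_Q)\ge c$.
\item Given $\delta,\eta,l>0$, there are $c,r_0>0$ and $K\ge2e^{r_0+l}$ with the following property. If $I(\mu)\ge\delta$ and $r\in[r_0,r_0+l]$, then with probability at least $c$ there is a time $t$ such that $\bar v_t\in\mathcal A_\eta$, $|\log M_t-r|\le\eta$, and $K^{-1}<M<K$ on $[0,t]$.
\end{enumerate}
\end{lemma}

\subsection{The log-Laplace equation}
Write $U_tf$ for the solution of \eqref{dual}, and $U_{s,t}f$ for the solution started at time $s$. Unbounded $f\ge0$ are handled by monotone limits. By the comparison principle (see \cite[Appendix B]{CRZ}), $U_t$ is concave, and $0\le U_tf'-U_tf\le Z_t(f'-f)$ when $f\le f'$. Set
\[
\U_tf:=\E U_tf,\qquad \D_tf:=P_tf-\U_tf=\frac12\int_0^tP_{t-s}\E[(U_sf)^2]\,ds .
\]
Both maps are increasing, $\U_t$ is concave and $\D_t$ is convex. Both $|\U_tf-\U_tf'|$ and $|\D_tf-\D_tf'|$ are at most $P_t|f-f'|$. By Jensen's inequality, $\U_{t+s}f=\E\,\U_s(U_tf)\le\U_s\U_tf$. Splitting $f$ at level $1$ and using \eqref{mom} gives
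\begin{equation}\label{DL}
\D_Lf\le C_LP_L(f^2\wedge f).
\end{equation}
From \eqref{dual} and $U_tf\le Z_tf$ we get
\begin{equation}\label{phi}
\E_\mu\phi(\<f,X_t\>)=\<\D_tf,\mu\>+\E\phi(\<U_tf,\mu\>)\ge\E\phi(\<f,Z_t\mu\>).
\end{equation}
For a constant $\eps>0$ and bounded integrable $f\ge0$, put
\[
D(t,\eps):=\D_t\eps,\qquad D^*(t,\eps):=\E\,\D_t(\eps\xi)(0),\qquad
F_t(f):=\|\D_tf\|=\frac12\int_0^t\E\|U_sf\|_2^2\,ds,
\]
where $D^*$ is defined for $\kappa\le\kappa_c$. By convexity and monotonicity of $\D_s$,
\begin{equation}\label{incr}
D(s,\U_t\eps)\le D(t+s,\eps)-D(t,\eps)=\E\,\D_s(U_t\eps)(0)\le\E\,\D_s(\eps Z_t1)(0)\le D^*(s,\eps).
\end{equation}
Since $\U_t\eps$ decreases in $t$, this implies
\begin{equation}\label{super}
D(t,\eps)\ge\lfloor t/s\rfloor\,D(s,\U_t\eps).
\end{equation}
By \eqref{DL}, $D^*(L,\eps)=o(\eps)$ for fixed $L$. Moreover,
\[
\E\,\U_t(\eps\xi)\ge\E\,\U_t(\eps Z_L1)-\eps\omega(L)\ge\U_{t+L}\eps-\eps\omega(L).
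\]
With Jensen's inequality and \eqref{incr}, this shows that, uniformly in $t$,
\begin{equation}\label{DD}
0\le D^*(t,\eps)-D(t,\eps)\le\inf_L\big(\eps\omega(L)+D^*(L,\eps)\big)=o(\eps).
\end{equation}
We also have
\begin{equation}\label{FD}
F_t(f)\le\int D(t,f(x))\,dx .
\end{equation}
Indeed, $\int\phi(\<f(x+\cdot),X_t\>)dx\le\int\phi(f(x)Y_t)dx$ by Jensen's inequality. Take expectations under $\P_{r\delta_0}$, use \eqref{phi}, divide by $r$ and let $r\to0$.

The following lemma is proved in Appendix \ref{A:FKG}.

\begin{lemma}\label{L:FKG}
Let $\kappa>0$, let $0\le f\le f'$ be bounded, and let $\mathcal G$ be generated by the noise on $[t-L,t]$, where $L\le t$. If $\Xi$ is $U_tf(x)$ or $Z_tf(x)$, then
\[
\E\big|\Xi-\E[\Xi\mid\mathcal G]\big|\le\E\big|Z_tf'(x)-Z_{t-L,t}P_{t-L}f'(x)\big|.
\]
For $f'\equiv\eps$ the right side equals $\eps\,\E|M_t-M_L|$.
\end{lemma}

\subsection{Energy estimates}
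By \eqref{MP}, for even $k\in C_b^2$ the process
\begin{equation}\label{Ito}
k[X_t]-\int_0^t\big((\Delta k+\kappa gk)[X_s]+k(0)Y_s\big)ds
\end{equation}
is a local martingale. The same holds for $v$, without the last term. We use two choices of $k$.

The first is $\chi:=(-\Delta)^{-1}g$. For some $\eta_0\in(0,1/2)$ we have $0\le\chi\le C(1+|x|)^{-2\eta_0}$, and hence $\|P_t\chi\|_\infty\le Ct^{-\eta_0}$. The function $\Delta\chi+\kappa g\chi=-g(1-\kappa\chi)$ is at most $-g/2$ outside a ball, so
\begin{equation}\label{chi}
(\Delta\chi+\kappa g\chi)[\mu]\le-\tfrac12g[\mu]+CI(\mu).
\end{equation}
The second exists for $\kappa>\kappa_2$. By the Birman--Schwinger principle, $\Delta+\kappa g$ then has a top eigenvalue $\lambda>0$. Its eigenfunction $\psi$ is positive, even and exponentially decaying. Thus
\begin{equation}\label{psi}
\Delta\psi+\kappa g\psi=\lambda\psi,\qquad\psi[\mu]\asymp I(\mu).
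\end{equation}

\begin{lemma}\label{L:energy}
Let $\sigma$ be a stopping time with $M\le2$ on $[0,\sigma]$, and let $f\ge0$ be bounded and integrable.
\begin{enumerate}[\rm(a)]
\item $\E_\mu\int_0^\sigma g[v_s]ds\le2\chi[\mu]+C\,\E_\mu\int_0^\sigma I(v_s)ds$.
\item $\E_f\int_0^{\sigma\wedge t}I(v_s)ds\le CF_t(f)$.
\item If $0<m:=\|f\|\le1$, then $F_\infty(f)\le C\|f\|_2^2+Cm^{-1}\E_f\<M\>_{\tau_{2m}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) follows from \eqref{chi}. For (b), put $u_s=U_sf$ and $w=v-u$. Then $I(v)\le2\|u\|_2^2+Cg[w]$, and $\E\int_0^t\|u_s\|_2^2ds=2F_t(f)$. The process $\|w\|$ is a nonnegative submartingale started at $0$, with bracket $\kappa\int g[w]$. Hence
\[
\kappa\,\E\int_0^{\sigma\wedge t}g[w_s]ds\le\E\|w_{\sigma\wedge t}\|^2\le2\E\|w_t\|=2F_t(f).
\]
For (c), let $\tau=\tau_{2m}$. The expected mass that $u$ loses after $\tau$ is at most $2m\P(\tau<\infty)\le2m^{-1}\E\<M\>_\tau$. As in \cite[Lemma 3.1]{HXX}, \eqref{mom} bounds the conditional expectation of $\|v_{s+1}\|_2^2$ at time $s$ by $Cg[v_s]$. So $\E\int_0^\tau\|u_s\|_2^2ds\le C\|f\|_2^2+C\E\<M\>_\tau$.
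\end{proof}

\section{Tail estimates for PAM}\label{S:tail}

\subsection{The tail exponent}
Let $\kappa\le\kappa_c$. For $A\ge1$ define
\begin{gather*}
\zeta(A):=\sup_{\|\mu\|=1}\P_\mu(\tau_A<\infty),\qquad
\vartheta(s):=\sup_{\|\mu\|=1}\E_\mu\big[\<M\>_{\tau_4}-\<M\>_{s\wedge\tau_4}\big],\\
\rho_t(A):=\P\big(Z_s\1_Q\ge A\1_{Q_z}\text{ for some }s\le t,\ z\in\mathbb Z^d\big).
\end{gather*}
The strong Markov property gives $\zeta(AA')\le\zeta(A)\zeta(A')$ and $\rho_{t+t'}(AA')\ge\rho_t(A)\rho_{t'}(A')$. The function $b(\mu):=\E(\<\xi,\mu\>-1)^+$ is increasing, convex, superadditive and translation invariant, and $b(v_t)$ is a martingale. By optional stopping,
\begin{equation}\label{bz}
b(\mu/A)\le\P_\mu(\tau_A<\infty)\le b(2\mu/A)\le b(2\delta_0/A),\qquad\|\mu\|=1 .
\end{equation}

\begin{proposition}\label{P:tail}
We have $1<p<\infty$, and the following hold.
\begin{enumerate}[\rm(i)]
\item $cA^{-p}\le\rho_\infty(A)\le\zeta(A)\le CA^{-p}$.
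\item If $\|\mu\|=1$ and $n\ge1$, then $\P_\mu(t<\tau_{2^n},\,\tau_{2^{n+1}}<\infty)\le Cn\vartheta(t/n)2^{-np}$.
\item There is $c>0$ such that $\rho_{t+1}(A)\ge cA^{-p}$ whenever $A\le2^n$ and $n\vartheta(t/n)\le c$.
\item $p$ is strictly decreasing and left continuous on $(0,\kappa_c]$, and $p(\kappa_2)=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:local}(b), $b(2x\1_Q)\le Cb(x\1_Q)$ for all $x>0$. By Lemma \ref{L:local}(a) and convexity, it follows that $b(x\delta_0)\le\E b(xS\1_Q)\le Cb(x\1_Q)$. Thus \eqref{bz} gives $\zeta(A)\le C_1\P_{\1_Q}(\tau_{2A}<\infty)$.

Use \eqref{LLN} to choose $\delta$ such that $\P_\mu(\tau_2<\infty)\le1/(2C_1)$ for probability measures with $I(\mu)<\delta$. If $I(\bar v_{\tau_A})\ge\delta$, then some cube carries mass at least $\delta A$. Lemma \ref{L:local}(b) therefore gives, for $t\le\infty$,
\begin{equation}\label{rhot}
\begin{aligned}
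\rho_{t+1}(A)&\ge c\,\P_{\1_Q}\big(\tau_A\le t,\ \tau_A<\infty,\ I(\bar v_{\tau_A})\ge\delta\big)\\
&\ge c\Big(\frac{\zeta(A)}{2C_1}-\P_{\1_Q}(t<\tau_A,\,\tau_{2A}<\infty)\Big).
\end{aligned}
\end{equation}
For $t=\infty$ this reads $c\zeta\le\rho_\infty\le\zeta$. By Fekete's lemma there is $p'<\infty$ with $\rho_\infty(A)\le A^{-p'}\le\zeta(A)$. Uniform integrability gives $\zeta(A)=o(1/A)$, so $p'>1$. By \eqref{bz}, $\E(M_\infty-A)^+\asymp A^{1-p'}$. Hence $p'=p$, $\E M_\infty^p=\infty$, and (i) holds.

On the event in (ii), $\tau_{2^{k+1}}-\tau_{2^k}>t/n$ for some $0\le k<n$. Since $\P_\mu(s<\tau_2,\tau_4<\infty)\le\vartheta(s)$, the probability is at most $\sum_{k<n}\zeta(2^k)\vartheta(t/n)\zeta(2^{n-k-1})$. This proves (ii), and (iii) follows from \eqref{rhot}.

For (iv), realize all environments as multiples of a single one. For $\kappa'<\kappa$, $M_t^{\kappa'}$ is the image of $M_t^\kappa$ under the Ornstein--Uhlenbeck operator with correlation $\sqrt{\kappa'/\kappa}$. Hypercontractivity \cite{Ne} gives $\kappa'(p(\kappa')-1)\ge\kappa(p(\kappa)-1)$, so $p$ is strictly decreasing. The same representation shows that $\omega(L)$ increases with $\kappa$. Thus the constants in (i) are locally uniform on $(0,\kappa_c]$. Let $\kappa'\uparrow\kappa$ and then $t\to\infty$ in $\E(M_t^{\kappa'}/A-1)^+\le CA^{-p(\kappa')}$. This yields $p(\kappa)\ge p(\kappa-)$. Finally, Theorem \ref{T:HXX} gives $p\ge2$ below $\kappa_2$ and $p(\kappa_2)\le2$.
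\end{proof}

\subsection{The tail constant}

\begin{proposition}\label{P:exact}
As $A\to\infty$, $A^pb(\mu/A)$ converges to a limit $h_0(\mu)$, uniformly over probability measures $\mu$.
\end{proposition}

\begin{proof}
Put $b_s(\mu):=e^{ps}b(e^{-s}\mu)$ and $f(s):=b_s(\delta_0)$. Then $b_s(\mu)\le C\|\mu\|^p$, and $c\le f\le C$ on $[0,\infty)$. Convexity and monotonicity give
\[
|b_s(\mu)-b_s(\mu')|\le C(\|\mu\|+\|\mu'\|)^{p-1}\|\mu-\mu'\|.
\]
So $f$ is Lipschitz. Since $b_s(\mu)=\E b_s(Z_1\mu)$, Lemma \ref{L:local}(a) also gives $\sup_s\sup_{\mu\in\mathcal A_\eta}|b_s(\mu)-f(s)|\to0$ as $\eta\to0$.

\emph{Step 1.} We claim that for $\eps,l>0$ there is $R$ with the following property. Let $r_1\ge0$, and let $J\subset[r_1,r_1+R]$ be a closed set meeting every subinterval of length $l$. Then for each probability measure $\mu$ there is a measure $\pi_\mu$ on $J$ with $\|\pi_\mu\|\le C$ and
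\begin{equation}\label{renew}
\Big|b_s(\mu)-\int f(s-r)\pi_\mu(dr)\Big|\le\eps\qquad\text{for all }s\ge r_1+R .
\end{equation}
Take $\eta,\delta$ small, take $K$ from Lemma \ref{L:local}(c), and put $R=n\log K$, $A_j=e^{r_1}K^j$ and $T_j=\tau_{A_j}$. Let $\sigma$ be the first time from $T_0$ on at which $\bar v\in\mathcal A_\eta$ and $\operatorname{dist}(\log M,J)\le\eta$. Since $M_\infty\le e^s$ on $\{T_n=\infty\}$,
\begin{equation}\label{split}
b_s(\mu)=\E_\mu\big[M_\sigma^p\,b_{s-\log M_\sigma}(\bar v_\sigma);\sigma<T_n\big]+\E_\mu\big[b_s(v_{T_n});T_n\le\sigma,\ T_n<\infty\big].
\end{equation}
Let $\pi_\mu$ be the image of $M_\sigma^p\1_{\{\sigma<T_n\}}\P_\mu$ under the choice of a point of $J$ nearest to $\log M_\sigma$. For small $\eta$, \eqref{split} and $f\ge c$ give $\|\pi_\mu\|\le C$. The first term in \eqref{split} is then within $\eps/2$ of the integral in \eqref{renew}.

Let $E_j:=\{T_j\le\sigma,\ T_j<\infty,\ I(\bar v_{T_j})\ge\delta\}$. By Lemma \ref{L:local}(c), for $j<n$,
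\[
\E_\mu[M_\sigma^p;T_j\le\sigma<T_{j+1}]\ge cK^{-p}A_j^p\,\P_\mu(E_j).
\]
The left sides sum to at most $C$. So $A_j^p\P_\mu(E_j)\le C'/n$ for some $j<n$, where $C'$ depends only on $\delta,\eta,l$. On $\{T_n\le\sigma,T_n<\infty\}\setminus E_j$, the mass doubles after $T_j$ from a state with $I(\bar v)<\delta$. By the strong Markov property, \eqref{LLN} and Proposition \ref{P:tail}(i), the second term in \eqref{split} is at most $C(C'/n+o_\delta(1))$. Choosing $\delta$ and then $n$ proves the claim.

\emph{Step 2.} Average \eqref{renew}, with $\mu=\delta_0$, over $s\in[N,2N]$ and let $N\to\infty$. This shows that $\|\pi_{\delta_0}\|=1+O(\eps)$ for every admissible $r_1$ and $J$. Fix $y\in\R$.

Suppose that $\{f\le y\}$ contains arbitrarily long subintervals of $[0,\infty)$. Take $l=1$ and such an interval $[s_0,s_0+R]$. For $s\ge s_0+R$, apply \eqref{renew} with $r_1=s-s_0-R$ and $J=[r_1,r_1+R]$. This gives $f(s)\le y+O(\eps)$, so $\limsup f\le y$.

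Otherwise there is $l$ such that $\{f\ge y\}$ meets every subinterval of $[0,\infty)$ of length $l$. For $s\ge R$, apply \eqref{renew} with $r_1=0$ and $J=\{r\in[0,R]:f(s-r)\ge y\}$. This gives $\liminf f\ge y$.

Since $y$ is arbitrary, $f$ converges. By \eqref{renew} with $J=[0,R]$, the family $b_s$ is uniformly Cauchy on probability measures.
\end{proof}

Suppose now that $\kappa_2<\kappa\le\kappa_c$, so that $p=1+\gamma<2$. Extend $h_0$ to be homogeneous of degree $p$, and put
\[
h:=\Gamma(2-p)h_0,\qquad\Phi(\mu):=\E\phi(\<\xi,\mu\>)=\int_0^\infty b(\mu/s)\,se^{-s}ds.
\]
By dominated convergence,
\begin{equation}\label{Phi}
\varpi(x):=\sup\big\{|\eps^{-p}\Phi(\eps\mu)-h(\mu)|:\ \eps\le x,\ \|\mu\|=1\big\}\to0\qquad(x\to0).
\end{equation}
The function $h$ is increasing and superadditive, and $h(v_t)$ is a martingale. Lemma \ref{L:local}(b) and superadditivity give $h(\mu)\ge c\sum_z\mu(Q_z)^p$. Together with the strong Markov property at $\tau_2$, this yields
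\begin{equation}\label{hb}
cI(\mu)\le h(\mu)\le C\,\P_\mu(\tau_2<\infty),\qquad\|\mu\|=1 .
\end{equation}

\subsection{Fluctuations at late times}
In this subsection $\kappa$ ranges over a compact subset of $(0,\infty)$ and may exceed $\kappa_c$. For $\beta\in(1,2)$ and $1\le L\le T\le\infty$, consider the condition
\begin{equation}\label{MT}\tag{$\mathbf M_T$}
\sup_{t\le T}\E M_t^\beta\le K,\qquad\sup_{L\le t\le T}\E|M_t-M_L|\le\omega_0 .
\end{equation}
If $\kappa\le\kappa_c$ and $\beta<p\wedge2$, it holds with $T=\infty$ for some $K$, any $\omega_0>0$, and large $L$. Define
\[
\iota(s):=\sup_{0<\|\mu\|<1}\frac1{\|\mu\|}\,\E_\mu\int_s^{2s}g[v_r]\1_{\{r<\tau_1\}}dr .
\]
Clearly $\iota(s)\le s$, and $\vartheta(s)\le C\sum_{k\ge0}\iota(2^ks)$ by linearity.

\begin{proposition}\label{P:late}
There is $\omega_0=\omega_0(\beta,K)>0$ with the following property. Assume \eqref{MT}. Assume also that $D(t,\eps)\le\bar a(t)\eps^{1+\bar\gamma}$ for all $\eps>0$ and $1\le t\le2T$, where $\bar a$ is nondecreasing and $0<\bar\gamma\le1$. Then
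\[
\iota(s)\le C\big(s^{-\eta_0}+\bar a(2s)s^{-d\bar\gamma/2}\big),\qquad1\le s\le T .
\]
Here $C$ depends on $\beta,K,L$, but not on $T$ or $\kappa$. In particular, if $\beta>1+2/d$, then \eqref{MT} alone implies $\iota(s)\le Cs^{-\eta}$ for $1\le s\le T$.
\end{proposition}

\begin{proof}
\emph{Step 1: a fixed fraction of the mass is flat.} Choose $c_0=c_0(\beta,K)>0$ with $\E(M_L\wedge1)\ge4c_0$. Put $K_0:=2^d/c_0$, and fix an even integer $\Lambda\ge4/c_0$. Call $f\ge0$ \emph{$t$-flat} if $f\le P_t\nu$ for some measure $\nu$ with $\|\nu\|\le K_0\|f\|$. This property is preserved by translations and superpositions.

Say that $(t,\theta)$ is \emph{good} if there is a random $t$-flat $f\le Z_t\delta_0$, determined by the noise on $[0,t]$, with $\E\|f\|\ge\theta$. In that case, by translation and superposition, from any $w_0=\mu$ we can write successively
\begin{equation}\label{extract}
Z_{(k-1)t,kt}w_{k-1}=f_k+w_k,\qquad f_k\text{ $t$-flat},\quad w_k\ge0,\quad\E\|w_k\|\le(1-\theta)^k\|\mu\|.
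\end{equation}

Let $f$ be $t$-flat with $\|f\|=1$, where $t\ge L$ and $\Lambda t\le T$. Let $s\in[\Lambda t/2,\Lambda t]$ and $\tilde f:=P_{s-L}f$. Apply Lemma \ref{L:FKG} first to $f\le P_t\nu$ and then to $\hk_t\le t^{-d/2}$. This gives
\[
\E\|Z_sf-Z_{s-L,s}\tilde f\|\le K_0\int\big(t^{-d/2}\omega_0\wedge2\hk_{s+t}(x)\big)dx\le C_\Lambda K_0\sqrt{\omega_0}.
\]
Also $\E\|Z_{s-L,s}\tilde f-\tilde fZ_{s-L,s}1\|\le\iint\hk_L(x-y)|\tilde f(x)-\tilde f(y)|\,dx\,dy\le C\sqrt{L/t}$. Choose $\omega_0$ small and then $t_0$ large. For $t\ge t_0$, the function $f':=Z_sf\wedge\tilde f$ then satisfies $\E\|f'\|\ge2c_0$. Since $f'\le2^dP_{\Lambda t}f$, the function $f'\1_{\{\|f'\|\ge c_0\}}$ is $\Lambda t$-flat, and its expected mass is at least $c_0$.

Apply this to the pieces $f_1,\dots,f_{\Lambda/2}$ in \eqref{extract}. We have $c_0(1-(1-\theta)^{\Lambda/2})\ge\theta\wedge(c_0/2)$. So if $(t,\theta)$ is good, then so is $(\Lambda t,\theta\wedge(c_0/2))$.

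To start the induction, note that $Z_{t_0}(0,x)/\hk_{t_0}(x)$ has mean $1$ and that its logarithm has mean at least $-\kappa t_0/2$. So it exceeds some $c_1>0$ with probability at least $3/4$. With probability at least $1/2$, the function $Z_{t_0}\delta_0\wedge c_1\hk_{t_0}$ thus has mass at least $c_1/2$ and is $t_0$-flat. We conclude that there is $\theta>0$ such that $(t_0\Lambda^j,\theta)$ is good whenever $t_0\Lambda^j\le T$.

\emph{Step 2: a recursion.} Put $j(s):=s^{-\eta_0}+\bar a(2s)s^{-d\bar\gamma/2}$, so that $j(s/2)\le2^dj(s)$. Fix $n$, let $2nt_0\le s\le T$, and choose $t\in t_0\Lambda^{\mathbb N\cup\{0\}}$ with $s/(2n\Lambda)<t\le s/(2n)$. If $f$ is $t$-flat and $\|f\|<1$, then Lemma \ref{L:energy}(a),(b) and \eqref{FD} give
\[
\E_f\int_0^{2s\wedge\tau_1}g[v_r]dr\le2\chi[f]+C\bar a(2s)\|f\|_\infty^{\bar\gamma}\|f\|\le C_nj(s)\|f\|.
\]
For $r\in[s,2s]$, \eqref{extract} gives $v_r=\sum_{k\le n}Z_{kt,r}f_k+Z_{nt,r}w_n$. Before $\tau_1$ each piece has mass less than $1$. Moreover $g[\cdot]$ is a nonnegative quadratic form, and $r-nt\in[s/2,2s]$. Therefore
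\[
\iota(s)\le C_nj(s)+2(1-\theta)^n\big(\iota(s/2)+\iota(s)\big).
\]
For large $n$, induction over dyadic scales gives $\iota\le Cj$.

For the last assertion, Jensen's inequality and the Markov property give $\E M_t^\beta\le K^2$ for $t\le2T$. Summing the increments in \eqref{incr} and using \eqref{DL}, we get $D(t,\eps)\le CK^2t\eps^\beta$ for $1\le t\le2T$.
\end{proof}

\section{Scaling limit in the persistent phase}\label{S:limit}

\subsection{The effective branching rate}
For $\kappa\le\kappa_2$ define $\ell(t):=\frac12\E(M_\infty\wedge t)^2$ and $a(t):=t\ell(t)$. At $\kappa_2$, Proposition \ref{P:exact} and the monotone density theorem give $\P(M_\infty>x)\sim h_0(\delta_0)x^{-2}$. Thus
\begin{equation}\label{ell2}
\ell(t)\to\tfrac12\E M_\infty^2\quad(\kappa<\kappa_2),\qquad\ell(t)\sim h_0(\delta_0)\log t\quad(\kappa=\kappa_2).
\end{equation}

For $\kappa_2<\kappa\le\kappa_c$, apply \eqref{phi} with $f=\eps\xi$ to get
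\begin{equation}\label{PhiX}
\Phi(\eps\mu)\vee\|\mu\|D^*(t,\eps)\le\E_\mu\Phi(\eps X_t)\le\Phi(\eps\mu)+\|\mu\|D^*(t,\eps).
\end{equation}
Divide by $\eps^p$ and let $\eps\to0$. The middle term tends to $\E_\mu h(X_t)$, since $\Phi(\mu)\le C\|\mu\|^p$. Taking $\mu=r\delta_0$, dividing by $r$ and letting $r\to0$ shows that
\[
a(t):=\lim_{\eps\to0}\eps^{-p}D^*(t,\eps)
\]
exists and is finite. Hence
\begin{equation}\label{hX}
h(\mu)\vee\|\mu\|a(t)\le\E_\mu h(X_t)\le h(\mu)+\|\mu\|a(t).
\end{equation}
The increment $D^*(t+s,\eps)-D^*(t,\eps)=\E\,\D_s(U_t(\eps\xi))(0)$ is nonincreasing in $t$, because $U_r(\eps\xi)\le\eps Z_r\xi$ and $Z_r\xi$ has the law of $\xi$. So $a$ is nondecreasing and concave. We put $\ell(t):=a(t)/t$, which is nonincreasing.

\begin{lemma}\label{L:Y}
Let $\kappa_2<\kappa\le\kappa_c$, $X_0=\delta_0$, $N>1$ and $\tau=\tau_N$. Then
\begin{equation}\label{Y}
\E Y_{t\wedge\tau}^2+\E\int_0^{t\wedge\tau}I(X_s)ds\le C\,\E\big[e^{-\lambda(\tau-t)^+}I(X_\tau);\tau<\infty\big]\le CN^{2-p}(1+a(t)).
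\end{equation}
Moreover $a(t)\to\infty$, and
\begin{equation}\label{Da}
D(t,1/N)\le N^{-2}\E Y^2_{t\wedge\tau},\qquad D(t,\eps)\le C(1+a(t))\eps^p\quad\text{for all }\eps>0.
\end{equation}
\end{lemma}

\begin{proof}
We have $d\<Y\>_s=(Y_s+\kappa g[X_s])ds$. By \eqref{Ito} and \eqref{chi}, the left side of \eqref{Y} is at most $C+C\E\int_0^{t\wedge\tau}(Y_s+I(X_s))ds$. By \eqref{Ito} and \eqref{psi}, this is at most $C\E\psi[X_{t\wedge\tau}]$. The process $e^{-\lambda s}\psi[X_s]$ stopped at $\tau$ is a bounded submartingale, and the first inequality follows.

By \eqref{hX}, $h(X_s)$ is a submartingale. So \eqref{hb} gives
\[
\E[I(X_\tau);\tau\le s]\le CN^{2-p}\E h(X_s)\le CN^{2-p}(1+a(s)).
\]
Since $a(t+s)\le a(t)+a(1)(1+s)$, the second inequality follows.

By Jensen's inequality $\partial_t\U_t\eps\le-\frac12(\U_t\eps)^2$, so $\U_t\eps\le2/t$ for every $\eps$. Hence $X$ dies out and $\P(\tau<\infty)=1/N$. Now \eqref{Y} gives $1+a(\infty)\ge cN^{p-1}$ for every $N$. Finally, \eqref{phi} and $\phi(x)\le x^2\wedge x$ give
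\[
D(t,1/N)\le N^{-2}\E[Y_t^2;t<\tau]+\P(\tau\le t)=N^{-2}\E Y_{t\wedge\tau}^2 .
\]
For $\eps\ge1$ we use $D(t,\eps)\le\eps$.
\end{proof}

\begin{proposition}\label{P:key}
Let $0<\kappa\le\kappa_c$. There is a function $e(\delta)=o(\delta)$, $\delta\to0$, with the following property. Along any sequence with $t\to\infty$ and $\eps^\gamma a(t)\to\delta\in(0,\infty)$,
\[
\limsup|D(t,\eps)/\eps-\delta|\le e(\delta).
\]
\end{proposition}

\begin{proof}
\emph{The case $\kappa>\kappa_2$.} Fix a large $K$, and let $N^\gamma=Ka(t)$ and $\tau=\tau_N$. By \eqref{Y}, $N\P(\tau\le t)\le C/K$. The strong Markov property, \eqref{PhiX} and \eqref{hX} give
\[
0\le\E\Phi(\eps X_t)-\E\Phi(\eps X_{t\wedge\tau})\le\frac CKD^*(t,\eps),\qquad
0\le\E h(X_t)-\E h(X_{t\wedge\tau})\le\frac CKa(t).
\]
Since $\E Y_{t\wedge\tau}^p\le N^\gamma$, \eqref{Phi} gives
\[
|\E\Phi(\eps X_{t\wedge\tau})-\eps^p\E h(X_{t\wedge\tau})|\le K\varpi(\eps N)\eps^pa(t).
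\]
Also $\E\Phi(\eps X_t)=D^*(t,\eps)+O(\eps^p)$, $\E h(X_t)=a(t)+O(1)$ and $\eps N\to(K\delta)^{1/\gamma}$. Therefore
\[
\limsup\Big|\frac{D^*(t,\eps)}{\eps^pa(t)}-1\Big|\le\frac CK+CK\varpi\big(2(K\delta)^{1/\gamma}\big).
\]
The infimum of the right side over large $K$ tends to $0$ with $\delta$. Now apply \eqref{DD}.

\emph{The case $\kappa\le\kappa_2$.} For $s\le1$ put $\Xi_s:=Z_s(\eps\xi\wedge1)(0)\le\eps Z_s\xi(0)$. Using $\Xi_s^2\le(\Xi_s\wedge1)^2+\Xi_s^3$, \eqref{mom} and Proposition \ref{P:tail}(i), we get
\begin{align*}
D^*(1,\eps)&\le\E(\eps\xi(0)-1)^++\frac12\int_0^1\E\,\Xi_s^2\,ds\\
&\le\eps^2\ell(1/\eps)+C\eps^p+C\E(\eps\xi(0)\wedge1)^3=(1+o(1))\eps^2\ell(1/\eps).
\end{align*}
By \eqref{incr}, $D(r,\eps)\le\lceil r\rceil D^*(1,\eps)$. Since $\ell(1/\eps)\sim\ell(t)$, we obtain $\limsup D(t,\eps)/\eps\le\delta$.

For the lower bound, fix a small $\eta$ and put $s=\eps^{-\eta}$. Let $N=2^n$ be within a factor $2$ of $\eps^{-1+2\eta}$. For $r\in[\sqrt s,s]$,
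\[
\eps^{-2}\E[U_r\eps(0)^2]\ge\E(M_r\wedge N)^2-2ND(r,\eps)/\eps=\E(M_r\wedge N)^2-o(1).
\]
We claim that $\E(M_r\wedge N)^2\sim2\ell(N)$ uniformly in these $r$. This is clear for $\kappa<\kappa_2$. At $\kappa_2$ we have $|\E(M_r\wedge N)^2-\E M_{r\wedge\tau_N}^2|\le N^2\zeta(N)\le C$ for all $r\le\infty$. So it suffices to bound $\E[\<M\>_{\tau_N}-\<M\>_{r\wedge\tau_N}]$. Consider the contribution of $[\tau_{2^k},\tau_{2^{k+1}}]$. For $k=0$ it is at most $\vartheta(r)$. For $1\le k<n$, it is at most $\zeta(2^{k-1})4^{k-1}\vartheta(r/2)$ on $\{\tau_{2^{k-1}}\le r/2\}$. On the complement it is at most $Cn\vartheta(r/2n)$, by Proposition \ref{P:tail}(ii). The total is $O(n^2\vartheta(r/2n))$. This tends to $0$ by Proposition \ref{P:late}, because $p=2>1+2/d$. The claim follows.

Consequently $D(\eps^{-\eta},\eps)\ge(1-2\eta-o(1))\eps^{2-\eta}\ell(1/\eps)$ as $\eps\to0$. Apply this with $(1-2\delta)\eps\le\U_t\eps$ in place of $\eps$, use \eqref{super}, and let $\eta\to0$. For $\delta<1/2$ we obtain $\liminf D(t,\eps)/\eps\ge\delta(1-2\delta)^2$.
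\end{proof}

\subsection{Proof for Theorem \ref{T:1}}
\emph{Step 1: $\U_t$ is almost a semigroup.} Let $0\le f\le\eps$ and $t\ge L$. As in \eqref{incr}, replacing $U_{t-L,t}$ by $Z_{t-L,t}$ in $U_tf=U_{t-L,t}U_{t-L}f$ costs at most $D^*(L,\eps)$ in $L^1(\P)$. So Lemma \ref{L:FKG} gives
\begin{equation}\label{hom}
\E|U_tf(x)-Z_{t-L,t}\U_{t-L}f(x)|\le\eps\omega(L)+D^*(L,\eps).
\end{equation}
Replacing $Z_{t-L,t}$ by $U_{t-L,t}$ in \eqref{hom} costs at most another $D^*(L,\eps)$. Use the resulting bound at time $t+L$, apply $\U_{s-L}$ to both functions, and take expectations. For $t\ge0$ and $s\ge L$ we get
\begin{equation}\label{semi}
\|\U_{t+s}f-\U_s\U_tf\|_\infty\le\eps\omega(L)+2D^*(L,\eps).
\end{equation}
Thus the left side is $o(\eps)$ as $\eps\to0$ and $s\to\infty$, uniformly in $t$ and $f$.

\emph{Step 2: $\ell$ is slowly varying.} By \eqref{ell2} we may assume $\kappa>\kappa_2$. Let $\eps^\gamma a(t)=\delta$, and suppose that $a(2t)/a(t)\to k\in[1,2]$ along a sequence. By \eqref{semi},
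\[
D(2t,\eps)=D(t,\eps)+D\big(t,\eps-D(t,\eps)\big)+o(\eps).
\]
Proposition \ref{P:key} gives $k\delta=2\delta+o(\delta)$, so $k=2$. As $\ell$ is monotone, it is slowly varying.

\emph{Step 3: convergence of the averaged equation.} For bounded uniformly continuous $f\ge0$, put $f_T:=\eps_Tf(\cdot/\sqrt T)$ and $\V_s^Tf(x):=\eps_T^{-1}\U_{sT}f_T(\sqrt Tx)$. We claim that
\begin{equation}\label{conv}
\|\V_t^Tf-V_tf\|_\infty\to0\qquad(T\to\infty).
\end{equation}
For a constant $\theta$ we have $(\theta\eps_T)^\gamma a(sT)\to\theta^\gamma s$. So Proposition \ref{P:key} gives
\begin{equation}\label{cons}
\limsup_{T\to\infty}\|P_sf-\V_s^Tf-sf^{1+\gamma}\|_\infty=o(s)\qquad(s\to0)
\end{equation}
when $f$ is constant. For general $f$, fix $\eta>0$. There is $r>0$ such that, on every ball $B_r(x)$, $f$ lies between two nonnegative multiples of $\eta$ that are within $2\eta$ of $f(x)$. The map $P_s-\V_s^T$ is increasing. Changing $f$ by a bounded amount outside $B_r(x)$ changes its value at $x$ by at most $CP_s\1_{B_r(x)^c}(x)=o(s)$. Hence \eqref{cons} holds uniformly over functions with a common bound and modulus of continuity. The same estimate holds for $V_s$, by its mild equation.

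Both $V_s$ and $\V_s^T$ are contractions in the supremum norm and commute with translations, so they preserve such families. With $s=t/n$, \eqref{semi} gives
\[
\limsup_T\|\V_t^Tf-V_tf\|_\infty\le\sum_{k<n}\limsup_T\|\V_s^TV_{ks}f-V_sV_{ks}f\|_\infty=n\,o(1/n).
\]
This proves \eqref{conv}.

\emph{Step 4: proof of {\rm(i)}.} Let $t>0$ and $\nu_T(dx):=\eps_TV_tf(x/\sqrt T)X_0(dx)$. For fixed $L$, \eqref{hom} and \eqref{conv} give
\[
\E\big|\<U_{tT}f_T,X_0\>-\<Z_{tT-L,tT}1,\nu_T\>\big|\le C\omega(L)+o(1).
\]
Here we used $\|\U_{tT}f_T-P_L\U_{tT-L}f_T\|_\infty=o(\eps_T)$ and the preservation of the modulus of continuity. We have $\|\nu_T\|\to\<V_tf,\mu\>$. Also $I(\nu_T)\to0$, because $\mu$ has no atoms. So the variance $k_L[\nu_T]$ tends to $0$. Hence $\<U_{tT}f_T,X_0\>\to\<V_tf,\mu\>$ in probability, and $X_t^T$ converges in law to $\mathbb X_t$ by \eqref{dual}.

The measure $\mathbb X_t$ has almost surely no atoms. Indeed, summing over the cubes $A$ of a grid of mesh $1/n$ and using $V_s\1_A\le P_s\1_A$,
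\[
\sum_A\E\phi(\mathbb X_t(A))\le\sum_A\<P_t\1_A,\mu\>^2+\|\mu\|\int_0^t\big(1\wedge(n^2s)^{-d/2}\big)^\gamma ds\to0 .
\]
The one-time convergence holds for every family of initial measures with an atomless limit. So the Markov property and the extended continuous mapping theorem give convergence at finitely many times, by induction on their number.

\emph{Step 5: proof of {\rm(ii)}.} Let $q(t):=\sup_\eps\U_t\eps\le2/t$. Then $q(t+s)\le\U_s(q(t))$. Note that $V_t\theta=(\theta^{-\gamma}+\gamma t)^{-1/\gamma}$. Put $R(t):=q(t)/\eps_t$. By concavity and \eqref{conv}, for every $\theta$ and all large $t$,
\[
R(2t)\le\big(1\vee R(t)/\theta\big)\,\U_t(\theta\eps_t)/\eps_{2t}\le C\big(1\vee R(t)/\theta\big),
\]
where $C$ does not depend on $\theta$. Taking $\theta=2C$ shows that $R$ is bounded at infinity. Now $q(t)\le\U_{(1-\eta)t}(q(\eta t))$ and \eqref{conv} give $\limsup R\le(\gamma(1-\eta))^{-1/\gamma}$. Also $\liminf R\ge V_1\theta$ for every $\theta$. Thus
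\begin{equation}\label{q}
q(t)\sim(\gamma a(t))^{-1/\gamma}.
\end{equation}
By \eqref{dual}, $\P_\mu(X_t\ne0)\le\|\mu\|q(t)$ and
\[
\E_\mu[1-e^{-\theta\eps_tY_t}]=\|\mu\|\U_t(\theta\eps_t)-\E\phi(\<U_t(\theta\eps_t),\mu\>)=\|\mu\|\eps_t(V_1\theta+o(1)).
\]
The last step uses $\E\phi(\theta\eps_t\<\xi,\mu\>)=o(\eps_t)$. Letting $\theta\to\infty$ gives the first assertion of (ii). Dividing the display by $\P_\mu(X_t\ne0)$ gives the second. \qed

\section{Survival up to the threshold}\label{S:rate}

This section proves Theorem \ref{T:2}. The cases $\kappa\le\kappa_2$ follow from Theorem \ref{T:1} and \eqref{ell2}.

\subsection{The range of the index}

\begin{proposition}
The function $p$ is continuous on $(0,\kappa_c]$, and $p(\kappa_c)=1+2/d$.
\end{proposition}

\begin{proof}
Suppose that $\gamma<2/d$. Take a nonzero $f\in C_c^+(\R^d)$ and let $f_T$ be as in \eqref{conv}. Then $m:=\|f_T\|\to0$ and $I(f_T/m)\to0$. We have $\E_{f_T}\<M\>_{\tau_{2m}}\le m\,\E_{f_T}|M_\infty-m|$. So Lemma \ref{L:energy}(c) and \eqref{LLN} give $F_\infty(f_T)=o(m)$. But $F_T(f_T)\ge cm$ by \eqref{conv} and Fatou's lemma. This contradiction proves $p(\kappa_c)\ge1+2/d$, and hence $p>1+2/d$ below $\kappa_c$.

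By Proposition \ref{P:tail}(iv), it remains to prove the following. If $\kappa_0\le\kappa_c$ and $1+2/d<\beta_1<p(\kappa_0)$, then every $\kappa$ near $\kappa_0$ satisfies $\kappa\le\kappa_c$ and $p(\kappa)\ge\beta_1$.

Fix $\beta\in(1+2/d,\beta_1\wedge2)$ and put $G(T):=\E(2M_T/A-1)^+$. Choose $A\ge2$ such that $G(\infty)<A^{-\beta_1}/4$ at $\kappa_0$. As in \eqref{bz}, $\P_\mu(\tau_A\le T)\le G(T)$ when $\|\mu\|=1$. So for any $\kappa$, the bound $G(T)\le A^{-\beta_1}$ implies $\P(\tau_{A^k}\le T)\le A^{-k\beta_1}$ for all $k$. In turn this gives $\E M_T^\beta\le K$, where $K=K(A,\beta,\beta_1)$. Take $\omega_0=\omega_0(\beta,K)$ from Proposition \ref{P:late}, and take $L$ with $\omega(L)<\omega_0/4$ at $\kappa_0$. The inequalities
\begin{equation}\label{boot}
G(T)\le A^{-\beta_1},\qquad\E|M_T-M_L|\le\omega_0
\end{equation}
then imply \eqref{MT}. Stopping at $\tau_N$ and using Proposition \ref{P:late}, we see that they also imply
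\[
\E|M_T-M_{L_1}|\le C(NL_1^{-\eta})^{1/2}+4KN^{1-\beta},\qquad L\le L_1\le T .
\]
Choose $N$ and then $L_1$ so that the right side is less than $(\omega_0\wedge A^{-\beta_1})/4$. This choice does not depend on $T$ or $\kappa$.

For $\kappa$ near $\kappa_0$, \eqref{boot} holds at $T=L_1$ with both right sides halved. So whenever it holds at some $T\ge L_1$, it holds with both right sides multiplied by $3/4$. The left sides are continuous in $T$. Hence \eqref{boot} holds for all $T\ge L_1$. Thus $M$ is bounded in $L^r$ for every $r<\beta_1$, as required.
\end{proof}

\subsection{Below the threshold}

\begin{proposition}\label{P:sub}
If $\kappa_2<\kappa<\kappa_c$, then $\ell(t)$ decreases to a positive limit.
\end{proposition}

\begin{proof}
Since $p>1+2/d$, Proposition \ref{P:late} gives $\vartheta(s)\le Cs^{-\eta}$. Let $\|\mu\|=1$. By \eqref{mom}, $\E_\mu\int_0^1I(v_r)dr\le CI(\mu)$ and $\E_\mu\|v_1\|_p^p\le C\|P_1\mu\|_\infty^\gamma\le CI(\mu)^{\gamma/2}$. Use \eqref{hb} and Lemma \ref{L:energy}(a), and then Lemma \ref{L:energy}(b) from time $1$ together with \eqref{FD} and \eqref{Da}. For $s\ge1$ this yields
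\[
h(\mu)\le C\E_\mu\<M\>_{\tau_2}\le C\big(\vartheta(s)+\chi[\mu]+sI(\mu)^{\gamma/2}\big).
\]
By \eqref{kI} and a choice of $s$, we get $h(\mu)\le CI(\mu)^\eta$ for some $\eta\in(0,\gamma)$, which we now fix.

By \eqref{hX} and the Markov property, $h(\delta_0)+a(2t)\ge\E[h(X_t)\vee Y_ta(t)]$. Each of the two variables on the right has mean at least $a(t)$. Hence, with $\tau=\tau_N$,
\begin{align*}
2a(t)-a(2t)&\le C+\E[h(X_t)\wedge Y_ta(t)]\\
&\le C+a(t)N\P(\tau\le t)+CN^{\gamma-\eta}\big(\E[I(X_t);t<\tau]\big)^\eta .
\end{align*}
In the last step we used $h(X_t)\le CN^{\gamma-\eta}Y_t^{1-\eta}I(X_t)^\eta$ on $\{t<\tau\}$, and H\"older's inequality. Take $N^\gamma=T^{1+\eta}$ and average over $t\in[T,2T]$. By \eqref{Y} and $a(t)\le Ct$, the average is at most $C+CT^2N^{-\gamma}+CN^{\gamma(1-\eta)}\le CT^{1-\eta^2}$. That is,
\[
\int_T^{2T}\big(\ell(t)-\ell(2t)\big)\frac{dt}t\le CT^{-\eta^2}.
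\]
Summing over dyadic multiples of $T$ gives $\ell(2T)-\ell(\infty)\le CT^{-\eta^2}$. As $\ell$ is slowly varying, $\ell(\infty)>0$.
\end{proof}

\subsection{At the threshold}
From now on $\kappa=\kappa_c$, so that $\gamma=2/d$ and $t^{d/2}\eps_t=\ell(t)^{-d/2}$. All statements below are for large $t$. Put $H(t):=h(\hk_t)$. By \eqref{hb} and \eqref{LLN}, $H(t)\to0$.

\begin{lemma}\label{L:flow1}
$\ell(t)-\ell(2t)\ge c\,\ell(t)H(t)$.
\end{lemma}

\begin{proof}
Since $Z_t\xi$ has the law of $\xi$,
\[
2D^*(t,\eps)-D^*(2t,\eps)=\E\big[\D_t(Z_t(\eps\xi))(0)-\D_t(U_t(\eps\xi))(0)\big].
\]
The bracket is nonnegative. Given $\xi$, its first term has mean at least $\eps P_{2t}\xi(0)-q(t)$, and its second term has mean at most $q(t)$. So the expectation is at least $\E(\eps\<\xi,\hk_{2t}\>-2q(t))^+$. Divide by $\eps^p$ and let $\eps\to0$ to get
\[
2a(t)-a(2t)\ge(2q(t))^{-\gamma}h_0(\hk_{2t}).
\]
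We conclude by \eqref{q} and $\hk_{2t}\ge2^{-d/2}\hk_t$.
\end{proof}

\begin{lemma}\label{L:gain}
Let $A\ge1$, and let $f\ge0$ be bounded and integrable. Suppose that $P_rf\ge\eps_t/A$ on $B_{\sqrt t}(0)$ for all $r\in[t,6t]$. Then
\[
F_{6t}(f)\ge c\,t^{d/2}\eps_t\,\rho_t(A).
\]
\end{lemma}

\begin{proof}
Let $X_0=\delta_0$, $N=1/\eps_t$ and $\tau=\tau_N$. By \eqref{conv}, $D(t,1/N)\ge c/N$. Recall that $\P(\tau<\infty)=1/N$. So \eqref{Da} and \eqref{Y} give $\E[I(\bar X_\tau);\tau\le2t]\ge c/N$. Hence, with probability at least $c/N$, we have $\tau\le2t$ and some cube carries $X_\tau$-mass at least $cN$.

On this event, run an independent linear flow from $X_\tau$. By Lemma \ref{L:local}(b), with conditional probability at least $c\rho_t(A)$ there are a stopping time $\sigma\le t+1$ and a cube $Q_z$ such that $Z_\sigma X_\tau\ge AN\1_{Q_z}$. Call the combined event $E$.

Let $r\in[5t,5t+1]$. Apply \eqref{phi} at time $\tau$ and then Jensen's inequality at time $\sigma$. This gives
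\[
\E\phi(\<f(x+\cdot),X_r\>)\ge\E\Big[\phi\Big(AN\int_{x+Q_z}P_{r-\tau-\sigma}f\Big);E\Big].
\]
The argument of $\phi$ on the right is at least $1$ when $x+Q_z\subset B_{\sqrt t}(0)$. So the integral of the right side over $x$ is at least $ct^{d/2}\eps_t\rho_t(A)$. By \eqref{phi}, the integral of the left side is at most
\[
F_r(f)+\tfrac12\E\|U_rf\|_2^2=F_r(f)+\partial_rF_r(f).
\]
Integrating over $r\in[5t,5t+1]$ proves the lemma.
\end{proof}

\begin{lemma}\label{L:flow2}
There is $C_0$ such that, with $A_t:=C_0\ell(t)^{-d/2}$ and $t_k:=7^kt$,
\[
H(t)+t^{-\eta_0}\ge c\sum_{k\ge0}A_{t_k}\rho_{t_k}(A_{t_k}).
\]
\end{lemma}

\begin{proof}
Start PAM from $\hk_t$. By \eqref{psi} and \eqref{hb}, for every $s$,
\[
\E\int_0^{s\wedge\tau_2}I(v_r)dr\le C\E\psi[v_{s\wedge\tau_2}]\le C\E h(v_{s\wedge\tau_2})=CH(t).
\]
Lemma \ref{L:energy}(a),(c) now gives $F_\infty(\hk_t)\le C(H(t)+t^{-\eta_0})$. In particular $F_\infty(\hk_t)\le1/2$.

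By convexity, $F_\infty(f)\ge F_s(f)+F_\infty(\U_sf)$. Put $m_0=\hk_t$ and $m_{k+1}=\U_{6t_k}m_k$. Then
\[
F_\infty(\hk_t)\ge\sum_kF_{6t_k}(m_k),\qquad m_k\le\hk_{t_k},\qquad\|m_k\|\ge1/2 .
\]
So $m_k$ has mass at least $1/4$ in a ball of radius $C\sqrt{t_k}$ around $0$. It follows that $P_rm_k\ge ct_k^{-d/2}$ on $B_{\sqrt{t_k}}(0)$ for $r\in[t_k,6t_k]$. For large $C_0$, Lemma \ref{L:gain} applies at time $t_k$ with $A=A_{t_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
In view of Theorem \ref{T:1}(ii) and the preceding subsections, it remains to show that $\ell(t)\asymp(\log t)^{-2}$ at $\kappa_c$. Write $r=\log t$.

\emph{Step 1.} Suppose that for some $\beta\ge1$,
\begin{equation}\label{hyp}
A_t\rho_t(A_t)\ge c\,\ell(t)^\beta-Cr^{-4}.
\end{equation}
Put $x(r):=\ell(e^r)^\beta$ and $y(r):=\int_r^\infty x(s)ds$. Since $x$ is nonincreasing, Lemma \ref{L:flow2} gives $H(e^r)\ge cy(r)-Cr^{-3}$. In particular $y$ is finite. Lemma \ref{L:flow1} gives $x(r)-x(r+\log2)\ge cx(r)H(e^r)$. Integrating this over $[r,\infty)$,
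\[
x(r)\log2\ge c\int_r^\infty x(s)y(s)ds-Cx(r)r^{-2}=\frac c2\,y(r)^2-Cx(r)r^{-2}.
\]
Thus $(1/y)'=x/y^2\ge c$ for large $r$. Since $rx(2r)\le y(r)$, we obtain
\begin{equation}\label{xy}
x(r)\ge cy(r)^2,\qquad y(r)\le C/r,\qquad x(r)\le C/r^2 .
\end{equation}

\emph{Step 2: the upper bound.} By Proposition \ref{P:tail}(i), there are $A^*>1$ and $t^*$ with $\rho_{t^*}(A^*)\ge(A^*)^{-p-\gamma/4}$. By supermultiplicativity, $\rho_t(A)\ge cA^{-p-\gamma/4}$ for $A\le t$. Since $A_t=t^{o(1)}$, \eqref{hyp} holds with $\beta=5/4$. Hence $\ell(t)\le Cr^{-8/5}$.

From now on $x$ and $y$ refer to $\beta=1$, so that $y(r)\le Cr^{-3/5}$. Apply Proposition \ref{P:late} with $T=\infty$ and the bound \eqref{Da}. As $\ell$ is slowly varying, we get $\iota(s)\le C\ell(s)$ and $\vartheta(s)\le Cy(\log s)$. Note that $1/y(r/2)=t^{o(1)}$. So Proposition \ref{P:tail}(iii) gives $c_1>0$ such that
\begin{equation}\label{fast}
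\rho_t(A)\ge cA^{-p}\qquad\text{whenever}\quad\log A\le c_1/y(r/2).
\end{equation}
If $\ell(t)\ge r^{-4}$, then $\log A_t=O(\log r)$, so \eqref{fast} applies and $A_t\rho_t(A_t)\ge cA_t^{-\gamma}\ge c\ell(t)$. Hence \eqref{hyp} and \eqref{xy} hold with $\beta=1$. In particular $\ell(t)\le C(\log t)^{-2}$.

\emph{Step 3: the lower bound.} Apply Lemma \ref{L:gain} and \eqref{FD} to $f=C_2\eps_tA^{-1}\1_{B_{\sqrt t}(0)}$, where $C_2$ is a large constant. This gives
\[
D(6t,C_2\eps_t/A)\ge c\,\eps_t\rho_t(A).
\]
Let $t'\ge6t$, and define $A$ by $C_2\eps_t/A=\U_{t'}\eps_{t'}$. By \eqref{conv}, $A\asymp\eps_t/\eps_{t'}\le(t'/t)^{d/2}$. So \eqref{fast} applies when $\log(t'/t)\le c_2/y(r/2)$, for a small $c_2>0$. For such $t'$, \eqref{super} gives
\[
\eps_{t'}\ge D(t',\eps_{t'})\ge\Big\lfloor\frac{t'}{6t}\Big\rfloor D(6t,\U_{t'}\eps_{t'})\ge c\,\frac{t'}t\,\eps_t\Big(\frac{\eps_{t'}}{\eps_t}\Big)^p=c\,\eps_{t'}\frac{\ell(t)}{\ell(t')} .
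\]
Thus $x\ge cx(r)$ on $[r,r+c_2/y(r/2)]$. Integrating over this interval, we get
\[
x(r)\le Cy(r)y(r/2).
\]
By \eqref{xy}, it follows that $-(\log y)'\le C/r$, and so $y(r/2)\le Cy(r)$. Therefore $(1/y)'=x/y^2\le C$ and $y(r)\ge c/r$. Finally, \eqref{xy} gives $\ell(t)=x(r)\ge cy(r)^2\ge c(\log t)^{-2}$.
\end{proof}

\appendix

\section{Proof for Lemma \ref{L:local}}\label{A:local}

Let $B$ be a Brownian bridge from $0$ to $0$ of length $1$. Then
\[
Z_1(y,x)=\hk_1(x-y)\,Ee^{N(y,x)-\kappa/2},\qquad N(y,x):=\int_0^1W\big(dr,(1-r)y+rx+B_r\big).
\]
Given $B$, the field $N$ is Gaussian with variance $\kappa$, and its canonical metric is bounded by a multiple of the Euclidean one. By the Dudley and Borell inequalities, the supremum of $|N|$ over $Q_z\times Q_{z'}$ has Gaussian tails, uniformly in $B,z,z'$. With Minkowski's inequality and dominated convergence, this proves (a).

Adding the drift $\Lambda t^{-1}g(\cdot-x)$ to $\partial_sW$ on $[0,t]$ is a Cameron--Martin shift. Its density is proportional to $\exp(\Lambda W(t,x)/(\kappa t))$. By the Cauchy--Schwarz inequality, an event of probability at least $1/2$ under the shifted law has probability at least $c(\Lambda,t)>0$ under $\P$.

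For (b), take $t=1$ and $x=0$. By Jensen's inequality, the shifted kernel is at least $c\exp(c\Lambda-E\sup_{Q\times Q}|N|)$ on $Q\times Q$. For large $\Lambda$ this exceeds $K$ with probability at least $1/2$.

For (c), there is $x$ with $\mu(B_{\eta/4}(x))\ge c(\delta,\eta)$. Put $\mu_\Lambda:=e^{\Lambda g(\cdot-x)}\mu$. Since $g$ is strictly decreasing in $|x|$, there is $r_0=r_0(\delta,\eta)$ such that $\bar\mu_\Lambda(B_{\eta/2}(x))\ge1-\eta/2$ for all $\Lambda\ge r_0$. The function $\Lambda\mapsto\log\|\mu_\Lambda\|$ is continuous and lies between $c\Lambda-C$ and $\Lambda$. So $\log\|\mu_\Lambda\|=r$ for some $\Lambda\in[r_0,\Lambda_1]$, where $\Lambda_1=\Lambda_1(\delta,\eta,l)$.

Under the shifted law, the Feynman--Kac weight of a Brownian path $B$ of length $t$ differs from $e^{\Lambda g(B_0-x)}$ by $o(1)$ in $L^1$ as $t\to0$. This is uniform in $B_0$ and $\Lambda\le\Lambda_1$. So for a fixed small $t$, with shifted probability at least $1/2$, we have $\bar v_t\in\mathcal A_\eta$ and $|\log M_t-r|\le\eta$. This event has $\P$-probability at least some $2c>0$. Finally $d\<\log M\>_s\le\kappa\,ds$. So for large $K$, the probability that $M$ leaves $(K^{-1},K)$ during $[0,t]$ is at most $c$. \qed

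\section{Proof for Lemma \ref{L:FKG}}\label{A:FKG}

We use a form of Pitt's inequality \cite{Pi}. Let $\mathcal H$ be the reproducing kernel Hilbert space of $\kappa g$, which consists of bounded continuous functions. The Cameron--Martin space of the noise on $[0,t-L]$ is $L^2([0,t-L];\mathcal H)$. Call a square integrable function of this noise \emph{increasing} if, for every $k\ge0$ in this space, adding the drift $k$ almost surely does not decrease it.

Let $T_r$ be the Ornstein--Uhlenbeck semigroup and $\nabla$ the Malliavin derivative. If $\Xi$ is increasing, then so is $T_r\Xi$. By separability, almost surely $(\nabla T_r\Xi,k)\ge0$ for all $k\ge0$. Since $g\ge0$, we may take $k(s,\cdot)=\1_J(s)g(\cdot-y)$ for intervals $J$ and points $y$. This shows that $\nabla T_r\Xi$ is itself a nonnegative function. So for increasing $\Xi$ and $\Xi'$,
\[
\operatorname{Cov}(\Xi,\Xi')=2\int_0^\infty\E(\nabla T_r\Xi,\nabla T_r\Xi')\,dr\ge0 .
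\]

Now condition on $\mathcal G$, and let $\Xi$ be as in the lemma. A drift $k\ge0$ adds a nonnegative potential to \eqref{dual} and \eqref{PAM}, so $\Xi$ is increasing by comparison. The variable $\Xi':=Z_tf'(x)-\Xi$ is increasing too. Indeed, it equals either $Z_t(f'-f)(x)$ or
\[
Z_t(f'-f)(x)+\frac12\int_0^tZ_{s,t}\big[(U_sf)^2\big](x)\,ds .
\]
The sign $S$ of $\Xi-\E[\Xi\mid\mathcal G]$ is also increasing, so its conditional covariance with $\Xi'$ is nonnegative. Therefore
\[
\E\big|\Xi-\E[\Xi\mid\mathcal G]\big|\le\E\big[S\big(\Xi+\Xi'-\E[\Xi+\Xi'\mid\mathcal G]\big)\big]\le\E\big|Z_tf'(x)-Z_{t-L,t}P_{t-L}f'(x)\big|.
\]
The last assertion of the lemma follows by time reversal. \qed

\begin{thebibliography}{99}
\bibitem{BGK} M. Birkner, J. Geiger and G. Kersting, Branching processes in random environment: a view on critical and subcritical cases. In \emph{Interacting Stochastic Systems}, Springer, 2005.
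\bibitem{CRZ} Z.-Q. Chen, Y.-X. Ren and G. Zhao, Persistence and local extinction for superprocesses in random environments. arXiv:2604.20094.
\bibitem{Da} D. A. Dawson, The critical measure diffusion process. \emph{Z. Wahrsch. Verw. Gebiete} 40 (1977).
\bibitem{FHX} Z. Fan, J. Hong and J. Xiong, Some quenched and annealed limit theorems of superprocesses in random environments. arXiv:2406.06905.
\bibitem{GM} W. Genovese and M. A. Mu\~noz, Recent results on multiplicative noise. arXiv:cond-mat/9812200.
\bibitem{GW} L. G. Gorostiza and A. Wakolbinger, Persistence criteria for a class of critical branching particle systems in continuous time. \emph{Ann. Probab.} 19 (1991).
\bibitem{HXX} J. Hong, J. Xiong and W. Xu, A phase transition and critical persistence for superprocesses in random environments. arXiv:2611.36845.
\bibitem{J1} S. Junk, Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. \emph{Ann. Probab.} 53 (2025).
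\bibitem{J2} S. Junk, Local limit theorem for directed polymers beyond the $L^2$-phase. arXiv:2307.05097.
\bibitem{JL1} S. Junk and H. Lacoin, Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.
\bibitem{JL2} S. Junk and H. Lacoin, The tail distribution of the partition function for directed polymers in the weak disorder phase. arXiv:2405.04335.
\bibitem{JL3} S. Junk and H. Lacoin, Local limit theorem for directed polymers in a random environment in the full weak disorder regime. arXiv:2611.02998.
\bibitem{Ke} H. Kesten, Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973).
\bibitem{Ko} J. M. Kosterlitz, The critical properties of the two-dimensional $xy$ model. \emph{J. Phys. C} 7 (1974).
\bibitem{My} L. Mytnik, Superprocesses in random environments. \emph{Ann. Probab.} 24 (1996).
\bibitem{MX} L. Mytnik and J. Xiong, Local extinction for superprocesses in random environments. \emph{Electron. J. Probab.} 12 (2007).
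\bibitem{Na} M. Nakashima, Branching random walks in random environment and super-Brownian motion in random environment. arXiv:1304.6140.
\bibitem{Ne} E. Nelson, The free Markoff field. \emph{J. Funct. Anal.} 12 (1973).
\bibitem{Pi} L. D. Pitt, Positively correlated normal variables are associated. \emph{Ann. Probab.} 10 (1982).
\bibitem{Sl} R. S. Slack, A branching process with mean one and possibly infinite variance. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968).
\end{thebibliography}

\end{document}
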